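\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}

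\title[Inverse Hamiltonian reductions]{Existence and non-existence of inverse Hamiltonian reductions for affine $\W$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vertex algebras, $\W$--algebras, inverse Hamiltonian reduction, free field realizations, Slodowy slices, critical level}

\begin{abstract}
We show that the expected inverse Hamiltonian reduction between the $\W$--algebras of two comparable nilpotent orbits does not exist in general. At every level it fails for the orbit $(2,2,2)$ of $sp_6$, and for infinite families in types $B$, $C$ and $D$. We then decide when a reduction of localization type exists, for all adjacent orbits in the classical Lie algebras, and for all reductions to the principal $\W$--algebra of an arbitrary simple Lie algebra. The existence statements come from one construction, valid in all types and at all levels, which also produces irreducible modules.
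\end{abstract}

\maketitle

\section{Introduction}

Realizations on Fock spaces are the main source of explicit modules for affine Lie algebras outside the category $\cO$. In \cite{A1}, Adamovi\'c realized irreducible relaxed $A_1^{(1)}$--modules of critical level on the half-lattice vertex algebra $\Pi=\Pi(0)$. This is now understood as the critical case of an embedding of $V^k(sl_2)$ into the tensor product of a Virasoro vertex algebra with $\Pi$, which inverts the Drinfeld--Sokolov reduction (cf. \cite{Se}, \cite{A2}). Such embeddings have become a standard tool for constructing weight modules, and one wants them for every simple Lie algebra $\g$.

The general expectation is the following (cf. \cite{Fe2}, \cite{CFLN}, \cite{FKN}). If the nilpotent orbit $\cO_f$ lies in the closure of $\cO_{f'}$, then there should be an embedding
\begin{equation}\label{ihr}
\W^k(\g,f)\hookrightarrow \W^k(\g,f')\otimes\Pi^{\otimes r}\otimes(\beta\gamma)^{\otimes s},
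\qquad 2r+2s=\dim\cO_{f'}-\dim\cO_f .
\end{equation}
In type $A$ it was constructed in low rank in \cite{AKR}, \cite{ACG}, \cite{FFFN}, for subregular and hook-type orbits in \cite{Fe1}, \cite{Fe2}, and for all orbits, $\hbar$--adically and at generic level, by Butson and Nair \cite{BN}. In other types the known cases include the minimal orbit (cf. \cite{BMR}), the subregular orbit of type $B$ (cf. \cite{FN}), and certain orbits with two equal rows (cf. \cite{FKN}).

In the present paper we show that this expectation is false, and we find what replaces it. We call (\ref{ihr}) an \emph{inverse reduction} if it respects the conformal and Cartan gradings, stays injective on Zhu's $C_2$--algebras, and is centred at $\cO_{f'}$ (Definition \ref{def-ir}). As far as we know, all the embeddings quoted above have these properties. We call it \emph{finite} if the induced map of associated varieties is finite over its image. This is the case whenever the right hand side is a localization of the left hand side, or is obtained from one by extracting roots of the inverted fields.

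Our first result needs no finiteness assumption. For no level $k$ is there an inverse reduction of $\W^k(sp_6,(2,2,2))$ to either of the adjacent orbits $(4,1,1)$ and $(3,3)$. The same holds for every minimal degeneration which moves three equal rows of length at least two (Theorem \ref{three-rows}). The transversal singularity is then of type $A_1$, exactly as for $sl_2$.

Next we treat all adjacent pairs in the classical Lie algebras. In type $A$ a finite inverse reduction always exists. In types $B$, $C$, $D$ a minimal degeneration changes the Jordan type by one of five moves, and the answer is independent of $k$ (Theorem \ref{classical}). In the table $b\ge a$.
\begin{center}
\begin{tabular}{lll}
 & move & a finite inverse reduction exists\\ \hline
(1) & $(a,a)\to(a+1,a-1)$ & always\\
(2) & $(b,a)\to(b+2,a-2)$ & iff $b=a$\\
(3) & $(b,a,a)\to(b+2,a-1,a-1)$ & iff $a=1$\\
(4) & $(b,b,a)\to(b+1,b+1,a-2)$ & never\\
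(5) & $(b,b,a,a)\to(b+1,b+1,a-1,a-1)$ & iff $b=a$ or $a=1$
\end{tabular}
\end{center}

Finally we return to the case of \cite{A1}, in which $f'$ is principal. For an arbitrary simple $\g$ and a non-principal $f$, a finite inverse reduction exists if and only if $\g$ is of type $A$, or $\g$ is of type $B$ and $f$ is subregular (Theorem \ref{principal}). One can pass from $V^k(\g)$ to the principal $\W$--algebra by a chain of finite reductions between adjacent orbits exactly in types $A_n$, $B_2$ and $B_3$.

In Section \ref{formal} we prove a vertex algebra version of Losev's decomposition theorem \cite{Lo}, as proposed in \cite{FKN}. It shows that (\ref{ihr}) always holds after completion, so the obstructions are global. In Section \ref{construction} we give a condition on weights under which the completion can be removed. The idea of inverting one extremal field is taken from \cite{A2}, \cite{BMR} and \cite{BN}. Section \ref{moves} applies this to classical Lie algebras. The obstructions are found in Sections \ref{nonexistence} and \ref{affine}. The one in Section \ref{affine} uses permutation representations of the Weyl group, in the spirit of the work on the Gelfand--Kirillov conjecture in \cite{CKPR} and \cite{P2}.

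Two questions are not settled here. Outside Theorem \ref{three-rows} we do not exclude inverse reductions which are not finite, and we do not classify the adjacent pairs in exceptional types.

\section{Vertex algebra $\W^k(\g,f)$ and inverse reductions}

Throughout, $k\in\C$ is arbitrary, and $\g\cong\g^*$ is simple of rank $\ell$, with adjoint group $G$ and Weyl group $W$. For a vertex algebra $V$ let $R_V=V/C_2(V)$.

The group $G\times\C^\times$ acts on $V^k(\g)$. The element $(g,\tau)$ multiplies $\partial$ by $\tau^2$ and acts on the currents by $\tau^2\Ad g$. On $\g=\Spec R_{V^k(\g)}$ it acts by $\tau^2\Ad g^{-1}$. Let $\{e,h,f\}$ be an $sl_2$--triple (possibly zero), $\g_j$ the eigenspaces of $\operatorname{ad}h$, and $T_f$ a maximal torus in the centralizer of the triple. Then
$$\T_f=\{(t\tau^{-h},\tau)\mid t\in T_f,\ \tau\in\C^\times\}$$
is a maximal torus in the stabilizer of $f$, and every maximal torus of this stabilizer has this form. We denote the character $t^\mu\tau^{2\Delta}$ by $(\mu,\Delta)$, so that $\partial$ has weight $(0,1)$. The subgroup $t=1$ contracts the Slodowy slice $S_f=f+\g^e$ to $f$. We call this the Kazhdan action. Fix a basis $\{v^i\}$ of $\g^e$ consisting of weight vectors.

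We shall use the following facts (cf. \cite{KRW}, \cite{KW}, \cite{GG}, \cite{P1}, \cite{DK1}, \cite{Ar}).

(W1) $\W^k(\g,f)=H^0(C,Q_{(0)})$, where $C=V^k(\g)\otimes F^{ne}\otimes F^{ch}$. Here $F^{ne}$ is the $\beta\gamma$--system on $\g_1$, and $F^{ch}$ is generated by ghosts $\varphi_\alpha,\varphi^\alpha$ indexed by a basis of $\g_{>0}$. We have $[Q_\lm Q]=0$ and
$$Q=\sum m_\alpha\varphi^\alpha+(\text{terms cubic in the ghosts}).$$
The constraints $m_\alpha$ are affine linear functions on $\g\oplus\g_1$. Their zero set is coisotropic, and $\exp\g_{>0}$ acts freely on it with slice $S_f$.

(W2) $\W^k(\g,f)$ is realized as a subalgebra of cocycles in $C$. It is freely generated by fields $J^i$ of weights $(\mu_i,\Delta_i)$, $\Delta_i\ge1$. On the zero set of the constraints, their classes are the invariant functions extending the coordinates dual to $\{v^i\}$. In particular $R_{\W^k(\g,f)}=\C[S_f]$. Each $J\in\operatorname{Lie}T_f$ gives a field of weight $(0,1)$ whose zero mode is the action of $J$.

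(W3) The symplectic leaves of $S_f$ are the components of its intersections with adjoint orbits. The Poisson rank at $v$ is $\dim Gv-\dim Gf$. The Poisson centre of $\C[S_f]$ is $\C[\g]^G$.

The vertex algebra $\Pi$ is generated by $x^{\pm1}$ and $p$, with $[p_\lm x]=x$ and $[x_\lm x]=[p_\lm p]=0$. In the notation of \cite{A1}, $x=e^{\alpha+\beta}$. The associated variety of $\Pi^{\otimes r}\otimes(\beta\gamma)^{\otimes s}$ is
$$M=T^*\big((\C^\times)^r\times\C^s\big).$$
The right hand side of (\ref{ihr}) is graded by the torus $\T_{f'}\times(\C^\times)^{r+s}$, whose second factor rescales the fields $x$ and $\gamma$. Every $p$ has the weight of $\partial$.

\begin{definition}\label{def-ir}
Let $\cO_f\subset\overline{\cO}_{f'}\setminus\cO_{f'}$. An \emph{inverse reduction for $(f,f')$} is an embedding $\iota$ as in (\ref{ihr}) with the following properties.
\begin{enumerate}
\item[(a)] It is equivariant for a homomorphism from $\T_f$, or from a finite cover of $\T_f$, to $\T_{f'}\times(\C^\times)^{r+s}$.
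\item[(b)] The induced Poisson map $\Phi:S_{f'}\times M\to S_f$ is dominant.
\item[(c)] $\Phi(\{f'\}\times M)\subset\cO_{f'}$.
\end{enumerate}
It is \emph{finite} if $\Phi$ is finite over its image.
\end{definition}

Condition (a) is what makes weight modules restrict to weight modules. We shall not distinguish $\T_f$ from its finite covers.

\begin{lemma}\label{etale}
The map $\Phi$ is \'etale, and it covers an automorphism of $\g/\!/G$. In particular it preserves the Poisson rank.
\end{lemma}
{\em Proof.} Since $\Phi$ is dominant and the dimensions agree, it pulls central functions back to central functions. This gives an injective graded endomorphism of $\C[\g]^G$, which must be bijective.

Let $z\in S_{f'}\times M$ lie over a regular element of $\g$. The differentials of the basic invariants are independent at $z$. Hence they are independent at $\Phi(z)$, and $\Phi(z)$ is regular. The image of $d_z\Phi$ contains the tangent space of the leaf, because $\Phi$ is Poisson, and it maps onto the tangent space of $\g/\!/G$. So $\Phi$ is \'etale at $z$. The remaining points have codimension at least two, and therefore the Jacobian vanishes nowhere. \qed

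\begin{lemma}\label{codim2}
Consider an inverse reduction with $\dim\cO_{f'}-\dim\cO_f=2$.
\begin{enumerate}
\item We have $(r,s)=(1,0)$, and $x$ has non-zero weight. So the stabilizer in $\T_f$ of the point $o=(f',x=1,p=0)$ has codimension one.
\item If the reduction is finite, then the image of $\Phi$ is $\{u\ne0\}$ for an irreducible weight vector $u\in\C[S_f]$. Up to a scalar, $\Phi^*u=x^N$ with $N\neq0$. The derivation $\{u,\cdot\}$ of $\C[S_f]$ is locally nilpotent.
\end{enumerate}
\end{lemma}
{\em Proof.} The only fixed point of $\T_f$ in $S_f$ is $f$. The Poisson rank there is zero, so $f$ is not in the image. Hence $\T_f$ has no fixed point in $S_{f'}\times M$, and (1) follows.

In (2) the image is open, and it is affine by Chevalley's theorem. So its complement is a non-empty hypersurface. An irreducible equation of a component pulls back to a unit, that is, to a multiple of a power of $x$. Distinct irreducible polynomials are multiplicatively independent, so there is only one component. Finally, $\{x^N,\cdot\}=-Nx^N\partial/\partial p$ is locally nilpotent. \qed

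\section{Formal vertex algebras}\label{formal}

Let $Y$ be a finite-dimensional superspace with an even skew-supersymmetric form $\omega$, possibly degenerate. Let $\cH(Y)$ be the vertex superalgebra over $\C[\hbar]$ freely generated by $Y$, with $[y_\lm y']=\hbar\omega(y,y')$. Normal ordering identifies it with the polynomial superalgebra in $\hbar$ and the $\partial^ny$. We grade it by $\deg\partial^ny=1$ and $\deg\hbar=2$.

By a \emph{formal vertex algebra} we mean a projective limit $A=\varprojlim A/F^N$ of vertex superalgebras over $\C[\hbar]$, where $A=F^0\supset F^1\supset\cdots$, such that
$$(F^i)_{(n)}F^j\subset F^{i+j}\ \ (n\in\Z),\qquad A_{(n)}A\subset\hbar A\ \ (n\ge0),\qquad \gr A\cong\cH(Y).$$
This is a variant of the $\hbar$--adic vertex algebras of \cite{AKM}. Put $\{a_\lm b\}=\hbar^{-1}[a_\lm b]$. This bracket maps $F^i\times F^j$ to $F^{i+j-2}$. So $\exp\{a_0\,\cdot\}$ is an automorphism for every even $a\in F^3$. Our algebras will carry the action of a torus for which $\partial$ and $\hbar$ are weight vectors, and all choices below are made equivariantly.

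The examples arise as follows. Let $V$ be $\W^k(\g,f)$ or $C$, and let $L^mV$ be its Li filtration (cf. \cite{Li}). It is spanned by the ordered monomials in the free generators which contain at least $m$ derivatives. Set
$$V_\hbar=\bigoplus_{m\in\Z}\hbar^{-m}L^mV,\qquad Y_\hbar(a,z)=Y(a,z/\hbar).$$
This construction is functorial, $V_\hbar/\hbar V_\hbar$ is commutative, and $V_\hbar/(\hbar-1)=V$. The algebra $V_\hbar$ is graded by the \emph{$\hbar$--degree}, for which $\hbar$ has degree $1$, $\partial$ has degree $-1$, and $V$ is the part of degree $0$. We always include this grading in the torus action.

Given a point $v\in\Spec R_V$, subtract constants from the generators $y_i$ so that they vanish at $v$. The ordered monomials $\hbar^m(\partial^{n_1}y_{i_1})\cdots(\partial^{n_l}y_{i_l})$ form a basis of $V_\hbar$. Let $F^N$ be the span of those with $2m+l\ge N$. A commutator of two modes is $\hbar$ times a combination of modes. So reordering shows that $F^N$ is also the span of all vectors
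$$\hbar^m(y_{i_1})_{(n_1)}\cdots(y_{i_l})_{(n_l)}\mathbf 1,\qquad 2m+l\ge N,\quad n_j\in\Z.$$
It follows that the completion $V^\wedge_v$ is a formal vertex algebra. Here $Y$ is the cotangent space at $v$, and $\omega$ is the Poisson tensor.

\begin{lemma}\label{darboux}
Let $A$ be a formal vertex algebra with $Y$ even, and let $Y_0\subset Y$ be a non-degenerate subspace.
\begin{enumerate}
\item $Y_0$ has a lift to $F^1$ on which $[y_\lm y']=\hbar\omega(y,y')$.
\item For every such lift, $A=\cH(Y_0)\hot A'$, where the commutant $A'$ is a formal vertex algebra with $\gr A'=\cH(Y_0^\perp)$.
\item If $Y_0$ is a complement to the radical of $\omega$, then up to isomorphism $A'$ depends neither on $Y_0$ nor on the lift. We denote it by $A^{tr}$.
\end{enumerate}
\end{lemma}
{\em Proof.} The argument is the Poincar\'e lemma for the variational complex (cf. \cite{DK2}). Choose bases of $Y_0$ with $\omega(y_i,y^j)=\delta_{ij}$. On $\gr A$ we have
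$$\{{y_i}_\lm b\}=D_i(\lm)b,\qquad \{b_\lm y_i\}=-D_i(-\lm-\partial)b,\qquad D_i(\lm)=\sum_n\lm^n\frac{\partial}{\partial(\partial^ny^i)}.$$
For $c(\lm)=\sum\lm^nc_n$ put $y^i\circ c(\lm)=\sum(\partial^ny^i)c_n$. The operator $E=\sum_iy^i\circ D_i(\lm)$ counts the letters from $Y_0$.

(1) Suppose that lifts satisfy $\{{y_i}_\lm y_j\}\equiv\omega(y_i,y_j)+c_{ij}(\lm)$ modulo $F^{N+1}$, with $c_{ij}\in\gr^NA[\lm]$ and $N\ge1$. Skew-symmetry and the Jacobi identity give
$$c_{jl}(\mu)=-c_{lj}(-\mu-\partial),\qquad D_j(\mu)c_{il}(\lm)-D_l(-\lm-\mu-\partial)c_{ij}(\lm)=D_i(\lm)c_{jl}(\mu).$$
Put $b_l=\sum_iy^i\circ c_{il}(\lm)$. By these identities and the Leibniz rule,
$$D_j(\mu)b_l-D_l(-\mu-\partial)b_j=2c_{jl}(\mu)+\sum_iy^i\circ D_i(\lm)c_{jl}(\mu)=(2+E)c_{jl}(\mu).$$
So subtracting from $y_l$ a lift of $(1+E)^{-1}b_l\in\gr^{N+1}A$ removes the error term. These corrections converge.

(2) The operators $X_{i,n}=(\partial^ny^i)_{(-1)}$ and $D_{i,n}=(y_i)_{(n)}/\hbar n!$, $n\ge0$, satisfy the Weyl relations. The series $\sum_\alpha(-1)^{|\alpha|}X^\alpha D^\alpha/\alpha!$ converges on every vector, since $X^\alpha A\subset F^{|\alpha|}$ and $D_{i,n}a\to0$ as $n\to\infty$. It is a filtered projection onto $A'$, and on $\gr A$ it induces the projection onto $\cH(Y_0^\perp)$. Hence $\gr A'=\cH(Y_0^\perp)$, and the multiplication map $\cH(Y_0)\hot A'\to A$ is bijective on $\gr$.

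(3) Suppose that two lifts of $Y_0$ differ by $b_i\in\gr^NA$ modulo $F^{N+1}$, where $N\ge2$. Then $D_j(\mu)b_l=D_l(-\mu-\partial)b_j$. So $a=E^{-1}\sum y^ib_i$ satisfies $D_l(-\partial)a=b_l$. After applying $\exp(-\{a_0\,\cdot\})$ the two lifts agree modulo $F^{N+1}$. In the limit they are conjugate.

Another complement is the graph of a map $\psi$ from $Y_0$ to the radical. Lift $\sum y^i\psi(y_i)$ to $a\in F^2$. Then $\{a_0\,\cdot\}$ acts on $Y$ by $-\psi$, so it is nilpotent on each $\gr^NA$. Thus $\exp(-\{a_0\,\cdot\})$ converges, and it carries one complement to the other. \qed

\begin{theorem}\label{decomp}
Let $f'\in S_f$ be nilpotent, and let $H\subset\T_f$ be a torus fixing $f'$. Choose the triple of $f'$ so that $H\subset\T_{f'}$. Then there is an $H$--equivariant isomorphism
$$\big(\W^k(\g,f)^\wedge_{f'}\big)^{tr}\cong\W^k(\g,f')^\wedge_{f'}.$$
\end{theorem}
{\em Proof.} Let $B=(V^k(\g)^\wedge_{f'})^{tr}$. We shall prove that $(\W^k(\g,f)^\wedge_{f'})^{tr}\cong B$. The same statement with $f'$ in place of $f$ says that $\W^k(\g,f')^\wedge_{f'}\cong B$, because the Poisson tensor of $S_{f'}$ vanishes at $f'$. This gives the theorem.

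Let $Y$ be the cotangent space of $\g\oplus\g_1$ at $(f',0)$, and $K$ its radical. The constraints vanish at this point. By (W1) their differentials are independent and span an isotropic subspace $P$ with $P\cap K=0$. Choose a complement to $K$ of the form $P\oplus P'\oplus Y_1$, where $P'$ is isotropic and dual to $P$, and $Y_1$ is orthogonal to both. By Lemma \ref{darboux},
$$C^\wedge=\cH(P\oplus P'\oplus\text{ghosts})\hot\cH(Y_1)\hot B.$$
Moreover $Q\equiv Q^0=\sum\tilde m_\alpha\varphi^\alpha$ modulo $F^3$, where $\tilde m_\alpha$ is the chosen lift of $dm_\alpha$.

On the first factor $d_0=\{{Q^0}_0\,\cdot\}$ is a Koszul differential. Inverting it on the generators gives an odd derivation $\sigma$ of the underlying polynomial superalgebra. It commutes with $\partial$, and $[d_0,\sigma]$ counts the letters of the first factor. Therefore $H(C^\wedge,d_0)=\cH(Y_1)\hot B$, and $\gr C^\wedge/\partial\gr C^\wedge$ has no $d_0$--cohomology in ghost number $1$.

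We claim that $d=\{Q_0\,\cdot\}$ is conjugate to $d_0$. Suppose that $Q=Q^0+R$ with $R\in F^N$, $N\ge3$, and that $\{Q_0Q\}$ is a total derivative. Since $\partial$ is injective on $\gr C^\wedge$ in ghost number $2$, the symbol of $d_0R$ is a total derivative. Hence $R\equiv d_0a+\partial b$ modulo $F^{N+1}$, with $a,b\in F^N$. Apply $\exp\{a_0\,\cdot\}$ to $Q$ and subtract a total derivative, which does not change $d$. This replaces $N$ by $N+1$, and the claim follows in the limit.

Now (W2) gives a filtered homomorphism
$$\W^k(\g,f)^\wedge_{f'}\longrightarrow H^0(C^\wedge,d)\cong\cH(Y_1)\hot B.$$
On $\gr$ it is induced by the map $T^*_{f'}S_f\to P^\perp/P=Y_1\oplus K$ which sends $dJ^i$ to the differential of the invariant extension of $J^i$. This map is bijective by (W1). So the homomorphism is an isomorphism. \qed

\section{Construction of inverse reductions}\label{construction}

We call a generator $J^i$ \emph{extremal} if there is a rational cocharacter $\nu$ of $T_f$ such that
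$$\Delta_i-\la\mu_i,\nu\ra=0,\qquad \Delta_j-\la\mu_j,\nu\ra>0\quad(j\ne i).$$
The number $\Delta-\la\mu,\nu\ra$ will be called the \emph{$\nu$--weight} of a vector of weight $(\mu,\Delta)$.

\begin{theorem}\label{existence}
Let $u=J^i$ be extremal, and let $J$ be a cocharacter of $T_f$ with $n=\la\mu_i,J\ra>0$. Then $f'=f+v^i$ is nilpotent, and there is a finite inverse reduction
$$\iota:\W^k(\g,f)\hookrightarrow\W^k(\g,f')\otimes\Pi\otimes(\beta\gamma)^{\otimes s},\qquad \iota(u)=x^n .$$
The right hand side is generated by the image of $\iota$ and $x^{\pm1}$. The map $\Phi$ is the cover of $\{u\ne0\}$ obtained by adjoining $u^{1/n}$.
\end{theorem}
{\em Proof.} Let $H$ be the identity component of the kernel of $(\mu_i,\Delta_i)$ in $\T_f$. It fixes $f'$, and it contains the one-parameter subgroup which defines the $\nu$--weight. This subgroup rescales the invariant polynomials, so $f'$ is nilpotent.

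The algebra $V=\W^k(\g,f)$ has no vectors of negative $\nu$--weight. Hence in $V_\hbar$
$$[u_\lm u]=0,\qquad [J_\lm u]=\hbar nu,\qquad [J_\lm J]=\hbar^2\kappa\lm\quad\text{for some }\kappa\in\C .$$
Since $u(f')=1$, we can define in $V^\wedge_{f'}$
$$q=\tfrac1n\log u,\qquad p=J-\tfrac12\hbar\kappa\,\partial q .$$
Then $[p_\lm q]=\hbar$ and $[q_\lm q]=[p_\lm p]=0$. Lemma \ref{darboux} and Theorem \ref{decomp} give an $H$--equivariant isomorphism
\begin{equation}\label{split}
V^\wedge_{f'}\cong\cH(\C q\oplus\C p)\hot\cH(Y_2)\hot\W^k(\g,f')^\wedge_{f'},
\end{equation}
where $Y_2$ is symplectic of dimension $2s=\dim\cO_{f'}-\dim\cO_f-2$.

Compare the cotangent spaces of the two sides. On the left exactly one $\nu$--weight is zero and the others are positive. So on the right all variables except $q$ and $\hbar$ have positive $\nu$--weight. This includes the derivatives of $q$.

Let $w\in V$ have weight $(\mu,\Delta)$, and put $j=\la\mu,J\ra\in\Z$. On the right hand side of (\ref{split}) we have $\{J_0\,\cdot\}=\partial/\partial q$. Thus $w=e^{jq}w'$, where the series $w'$ does not involve the undifferentiated variable $q$. Since $w'$ has a fixed $\nu$--weight, it contains only finitely many monomials in the variables of positive weight. Since it has $\hbar$--degree $0$, each of them comes with a single power of $\hbar$. So $w'$ is a polynomial.

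The elements $e^{jq}w'$ with $j\in\Z$ and $w'$ such a polynomial span a vertex subalgebra over $\C[\hbar]$. At $\hbar=1$ it becomes $\Pi\otimes(\beta\gamma)^{\otimes s}\otimes\W^k(\g,f')$, with $x=e^q$. This defines $\iota$. It is injective, because specialization at $\hbar=1$ is injective on vectors of $\hbar$--degree $0$. It is equivariant for $H$, and also for $J(\C^\times)$, which acts only by rescaling $x$. These two groups generate $\T_f$, so (a) holds.

Let $A_+$ be the subalgebra of $x$--charge zero in the target. It is freely generated by $\partial q=x^{-1}\partial x$, $p$, $Y_2$ and the generators of $\W^k(\g,f')$, all of positive $\nu$--weight. For $l\ne i$ the vector
$$w_l=\,:\!x^{-\la\mu_l,J\ra}\iota(J^l)\!:$$
lies in $A_+$. By (\ref{split}), the classes of the $w_l$ and of $\partial q$ have independent differentials at the origin of $\Spec R_{A_+}$. Since the grading is positive, they generate $R_{A_+}$, and so they strongly generate $A_+$. The target is generated by $A_+$ and $x^{\pm1}$, which proves the assertion on generators.

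The same argument shows that $\C[S_{f'}\times M]$ is generated by $\Phi^*\C[S_f]$ and $x^{\pm1}$. So $S_{f'}\times M$ is a closed subvariety of the irreducible variety $\{(v,x)\mid u(v)=x^n,\ x\ne0\}$. The dimensions agree, so the two are equal. This gives (b) and finiteness. The image of the leaf $\{f'\}\times M$ lies in a leaf and contains $f'$, which gives (c). \qed

\vskip 3mm

Let $\mathcal N$ be the Fock module for fields $q(z)=\sum q_mz^{-m}$ and $p(z)$ with $[p_\lm q]=1$, generated by a vector killed by $q_m$ $(m\ge0)$ and $p_{(m)}$ $(m\geq 1)$. For each $w\in\mathcal N$ the series $q(z)^jw$ tends to zero $z$--adically as $j\to\infty$. So $x(z)=\exp q(z)$ makes $\mathcal N$ a $\Pi$--module. For $sl_2$, modules of the following type were studied in \cite{ALZ}.

\begin{corollary}\label{irreducible}
In the setting of Theorem \ref{existence}, let $L$ be an irreducible $\W^k(\g,f')$--module. Then $L\otimes\mathcal N\otimes(\beta\gamma)^{\otimes s}$ is an irreducible $\W^k(\g,f)$--module.
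\end{corollary}
{\em Proof.} The fields $q(z)$ and $x^{\pm1}(z)$ are power series in $u(z)-1$ which converge on every vector. So their modes preserve every $\W^k(\g,f)$--submodule. By Theorem \ref{existence}, such a submodule is then stable under $\W^k(\g,f')$ and under the Weyl algebras of $q,p,\beta,\gamma$. These act irreducibly. \qed

\section{Adjacent orbits in classical Lie algebras}\label{moves}

Let $\g$ be classical, and call the Jordan blocks of $f$ its \emph{rows}. A length is \emph{good} if it is odd and $\g=so_N$, or even and $\g=sp_N$. We recall the following results of Kraft and Procesi \cite{KP}.

Every minimal degeneration $\cO_f\subset\overline\cO_{f'}$ in $so_N$ or $sp_N$ is given by one of the moves (1)--(5) of the Introduction. In move (1) the length $a$ is not good, and in the other moves $a$ and $b$ are good. Every row which does not move is at least as long as the longest new row, or at most as long as the shortest one. The only exception is that further rows of length $a$ may occur in move (1), and in move (5) with $b=a$.

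Outside these exceptional moves $X=S_f\cap\overline\cO_{f'}$ is a surface. Put $n=(b-a)/2+1$. The singularity of $X$ is $D_{n+2}$ in move (2), where $D_3=A_3$. It is $A_{2n-1}$ in moves (3) and (4). In move (5) each of its components has singularity $A_{2n-1}$.

For any degeneration, minimal or not, deleting common rows which lie outside the range of the moving rows changes neither the codimension nor the singularity. Here one takes orbits of the full orthogonal group. Finally, an orbit closure is normal if it has no degeneration given by move (5). This is the case if the rows have distinct lengths.

We also need the weights of the generators. Group equal rows into pairs as far as possible. Then $T_f$ acts on the $j$--th pair by $\pm\ep_j$, and trivially on the remaining rows. By the Clebsch--Gordan rule, two rows of lengths $\lm,\lm'$ contribute generators with
$$\Delta=\tfrac12|\lm-\lm'|+1,\ \ \tfrac12|\lm-\lm'|+2,\ \dots$$
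The exception is the weight $2\ep_j$. It occurs with $\Delta=2,4,\dots$ if the length is good, and with $\Delta=1,3,\dots$ otherwise. It does not occur for rows of length $1$ in $so_N$.

Jordan types of points $v\in S_f$ are computed as follows. Let $t$ act on the natural module by $v$. As a $\C[t]$--module it is generated by the highest vectors $w_i$ of the rows, with relations
\begin{equation}\label{present}
t^{\lm_i}w_i=\sum_jp_{ij}(t)w_j,\qquad \deg p_{ij}<\lm_j .
\end{equation}
Each $p_{ij}$ is a $T_f$--weight vector. It is homogeneous of degree $(\lm_i+\lm_j)/2$ in $t$ and the coordinates of $v$, where $t$ has degree $1$. The Jordan type is read off from the minors of this presentation.

In particular, suppose that $v^l$ maps a row of length $\lm$ to a different row of length $\lm'\le\lm$, or conversely. Then the presentation of these two rows at $f+v^l$ is triangular, with off-diagonal entry $c\,t^{(\lm+\lm')/2-\Delta_l}$. Here $c\ne0$, since a Slodowy slice meets the orbit of its base point only in that point. So $(\lm,\lm')$ is replaced by $(\lm+1,\lm'-1)$ if $\Delta_l$ has its least value $(\lm-\lm')/2+1$. It is replaced by $(\lm+2,\lm-2)$ if $\lm=\lm'$ and $\Delta_l=2$.

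\begin{proposition}\label{positive}
A finite inverse reduction exists for every adjacent pair in $sl_N$, and then $\Phi$ can be taken to be an open embedding. In $so_N$ and $sp_N$ it exists for move (1), for move (2) with $b=a$, for move (3) with $a=1$, and for move (5) with $b=a$ or $a=1$.
\end{proposition}
{\em Proof.} In $sl_N$ an adjacent pair is given by $(\lm_i,\lm_j)\to(\lm_i+1,\lm_j-1)$ with $\lm_i\ge\lm_j$. Let $T_f$ act on the $m$--th row by $\ep_m$. Take
$$\la\ep_m,\nu\ra=\tfrac12(\lm_m+\delta_{mi}-\delta_{mj}).$$
Then the generator of weight $(\ep_i-\ep_j,(\lm_i-\lm_j)/2+1)$ is extremal. Apply Theorem \ref{existence} with $J=\ep_i^*$, for which $\la\ep_i-\ep_j,J\ra=1$.

In the other cases the list of weights shows that the following generators are extremal. Here $\ep$, or $\ep_1$ and $\ep_2$, belong to the moving pairs, and $\ep_1$ belongs to the rows of length $b$.
\begin{center}
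\begin{tabular}{lll}
move & weight of $u$ & $\nu$\\ \hline
(1) & $(2\ep,1)$ & $\ep^*/2$\\
(2), $b=a$ & $(2\ep,2)$ & $\ep^*$\\
(3), $a=1$ & $(\ep,n)$ & $n\ep^*$\\
(5), $b=a$ & $(\ep_1+\ep_2,1)$ & $(\ep_1^*+\ep_2^*)/2$\\
(5), $b>a=1$ & $(\ep_1+\ep_2,n)$ & $\ep_1^*/4+(n-1/4)\ep_2^*$
\end{tabular}
\end{center}
In moves (1), (2) and (5) the Jordan type of $f+v^l$ is given by the rule above. In move (3) the element $f$ is subregular in the subalgebra $so_{b+2}$ of the moving rows, so $f+v^l$ is principal there. If the new partition is very even, its two orbits are interchanged by an outer automorphism which preserves $\cO_f$. \qed

\section{Non-existence of certain inverse reductions}\label{nonexistence}

\begin{theorem}\label{three-rows}
Let $\g=so_N$ or $sp_N$. Suppose that the adjacent pair $(f,f')$ is given by
$$(a,a,a)\to(a+2,a-1,a-1)\quad\text{or}\quad(a,a,a)\to(a+1,a+1,a-2),\qquad a\ge2 .$$
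Then there is no inverse reduction for $(f,f')$, finite or not, at any level.
\end{theorem}
{\em Proof.} The length $a$ occurs exactly three times, and $SO_3$ acts on these rows. Let $\ep$ be the weight of its torus. Exactly two generators have weight proportional to $(\ep,1)$, namely those of weights $(\ep,1)$ and $(2\ep,2)$. Let $E\subset S_f$ be the corresponding plane. On the three rows $\C^a\otimes\C^3$ its points are
$$v=f\otimes1+\alpha\,1\otimes\theta+\beta\,e\otimes\theta^2,$$
where $\theta\in so_3$ is a principal nilpotent element. Such a $v$ is linear over $\C[\theta]/(\theta^3)$, and it is cyclic. Its characteristic polynomial over this ring is
$$\prod_{j=a-1,a-3,\dots,1-a}\big(t-(\alpha+j\sqrt\beta\,)\theta\big)=t^a+c_1t^{a-1}\theta+c_2t^{a-2}\theta^2 .$$
Here $c_1=-a\alpha$ and $c_2=\binom a2\alpha^2-\frac16a(a^2-1)\beta$. Since $a\ge2$, the functions $c_1,c_2$ are homogeneous coordinates on $E$. The $\C[t]$--module has the presentation matrix
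$$\begin{pmatrix}t^a&c_1t^{a-1}&c_2t^{a-2}\\0&t^a&c_1t^{a-1}\\0&0&t^a\end{pmatrix}.$$
Away from the origin, the Jordan type is therefore
\begin{align*}
&(a+2,a-1,a-1)&&\text{on } E_1=\{c_2=0\},\\
&(a+1,a+1,a-2)&&\text{on } E_2=\{c_2=c_1^2\},\\
&(a+2,a,a-2)&&\text{elsewhere.}
\end{align*}
So on both curves the Poisson rank is smaller than at a general point of $E$.

Suppose that an inverse reduction exists. The irreducible surface $X=S_f\cap\overline\cO_{f'}$ contains $E_1$ or $E_2$. The quotient of $X\setminus\{f\}$ by the Kazhdan action is a projective curve on which $SO_3$ acts non-trivially. So it is $\mathbb P^1$, and it has two $T_f$--fixed points, exchanged by $\ep\mapsto-\ep$. By Lemma \ref{codim2} and condition (c), $\Phi(o)$ lies over one of them. We may therefore assume that $\Phi(o)\in E$.

Let $H$ be the identity component of the stabilizer of $o$. It is the identity component of the kernel of $(\ep,1)$, so its fixed locus in $S_f$ is $E$. It acts non-trivially on $p$. Hence its fixed locus in $S_{f'}\times M$ is $L\times\C^\times$, where $L$ is a linear subspace of $S_{f'}$. By Lemma \ref{etale} we get an \'etale map $L\times\C^\times\to E$, so $L$ is a line. Let $y$ be a coordinate on $L$.

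The Kazhdan action of $f'$ is transitive on $\{y\ne0\}\subset L$. So the Poisson rank is constant for $y\ne0$, and it equals the rank at a general point of $E$. Therefore
\begin{equation}\label{preimage}
\Phi^{-1}(E_1\cup E_2)\cap(L\times\C^\times)\subset\{y=0\}.
\end{equation}

Let $\T_f/H$ act on $x,y,c_1,c_2$ with weights $w\ne0$, $w'$, $m$, $2m$. Make the \'etale substitution $x=\xi^w$, $y=\xi^{w'}\eta$. Then
$$c_1=\xi^mA(\eta),\qquad c_2=\xi^{2m}B(\eta)$$
for some polynomials $A$ and $B$. The Jacobian is $m\xi^{3m-1}(AB'-2A'B)$, so $AB'-2A'B=c$ is a non-zero constant. Both $P_1=B$ and $P_2=B-A^2$ satisfy
$$AP_i'-2A'P_i=c .$$
A common root of $P_1$ and $P_2$ would be a root of $A$, which this equation forbids. By (\ref{preimage}), neither polynomial has a root other than $0$. So one of them is a non-zero constant. The equation then shows that $A$ has degree one. The other polynomial is this constant plus or minus $A^2$, and so it has two distinct roots. This contradicts (\ref{preimage}). \qed

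\vskip 3mm

For the remaining moves we use a known property of Kleinian singularities (cf. \cite{FZ}).

\begin{lemma}\label{klein}
Let $D=\C^2/\Gamma$, where $\Gamma\subset SL_2$ is finite and of order greater than $2$. Give $\C[D]$ a positive grading for which the Poisson bracket has degree $-1$. Let $u$ be a non-constant homogeneous function such that $\{u,\cdot\}$ is locally nilpotent. Then $\Gamma$ is cyclic. If $u$ has degree $1$, then the space of functions of degree $1$ has dimension at least two.
\end{lemma}
{\em Proof.} The grading lifts to a linear action on $\C^2$ which commutes with $\Gamma$. If $\Gamma$ is not cyclic, this action is scalar, and $u$ is a binary form. The general level curves of $u$ in $D$ are unions of orbits of the additive group. So its general level curves in $\C^2$ are unions of affine lines. Every linear factor of $u$ is a unit on these lines, and hence is constant on them. Thus $u$ is a power of a linear form. Then $\Gamma$ preserves a line, which is a contradiction.

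If $\Gamma$ is cyclic, the action is diagonal in its eigencoordinates. Their product has degree $1$, and its Hamiltonian derivation is semisimple and non-zero. So it is not proportional to $u$. \qed

\begin{theorem}\label{classical}
Let $\cO_f\subset\overline\cO_{f'}$ be adjacent orbits in a classical simple Lie algebra, and let $k\in\C$. A finite inverse reduction for $(f,f')$ exists if and only if the pair is listed in Proposition \ref{positive}.
\end{theorem}
{\em Proof.} By Proposition \ref{positive} and Theorem \ref{three-rows}, it remains to exclude moves (2)--(5) with $b>a\ge2$. So $n\ge2$. Suppose that a finite inverse reduction exists, and let $u$ be as in Lemma \ref{codim2}. The closure of $\Phi(\{f'\}\times M)$ is a component $X_0$ of $X$, and $u$ is not constant on it. In move (2), $X_0$ is of type $D_{n+2}$, contrary to Lemma \ref{klein}.

In the other moves let $\g^1$ be the orthogonal or symplectic algebra of the moving rows, and let $S^1\subset S_f$ be its Slodowy slice. Deleting the other rows does not change the singularity, so $X\subset S^1$. The moving rows contain $l$ pairs, where $l=1$ in moves (3), (4) and $l=2$ in move (5). Let $\ep_1,\dots,\ep_l$ be their weights. The coordinates on $S^1$ are of three kinds:
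\begin{itemize}
\item \emph{odd} ones, of weights $(\pm\ep_1,\Delta)$ or $(\pm\ep_1\pm\ep_2,\Delta)$, with $\Delta\ge n$;
\item those of weights $(\pm2\ep_i,\Delta)$, with $\Delta=2,4,\dots$;
\item $T_f$--invariant ones. Among these, only the Hamiltonians $J_1,\dots,J_l$ of the torus have $\Delta=1$.
\end{itemize}
Let $y_i$ be the coordinate of weight $(2\ep_i,2)$. It exists because $a\ge2$.

\emph{Step 1. After changing the signs of the $\ep_i$, the weight of $u$ is $(\ep_1+\dots+\ep_l,\,n)$.}

Let $\sigma\in T_f$ act by $-1$ on the first pair and by $1$ on the other rows. It acts non-trivially on $X_0$. Otherwise an element of type $f'$ would preserve the span of this pair and the span of the other moving rows. In moves (3) and (4) the single row would then keep its length. In move (5) two of the new rows would have total length $2a$. Neither is the case.

So $\T_f$ acts on $X_0=\{u_1u_2=z^{2n}\}$ with an open orbit. The function $z$ has the weight $(0,1)$ of the symplectic form. The functions $u_1,u_2$ are minimal generators, so their weights are weights of coordinates. They are odd, and their degrees add up to $2n$. Hence both have degree $n$.

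The restriction of $u$ to $X_0$ is a monomial in $u_1,u_2,z$, and each of its factors becomes a power of $x$ on $\{f'\}\times M$. So it is a multiple of $u_1^m$, say, and $m$ divides $N$. Then $\Phi$ lifts to the cover of $\{u\ne0\}$ obtained by adjoining $u^{1/m}$. This cover is connected, since $u$ is irreducible. The lift is finite and \'etale, so it is surjective. The part of the cover over $X_0$ has $m$ components. But the nilpotent points of Poisson rank $2$ in $S_{f'}\times M$ form the irreducible set $\{f'\}\times M$. Hence $m=1$.

\emph{Step 2. Move (5) with $n=2$.}

Let $y_0$ be the coordinate of weight $(\ep_1+\ep_2,2)$. Let $H_1$ be the identity component of the kernel of this weight, and $H_2\subset H_1$ that of the common kernel of the weights of $y_1,y_2$. The fixed locus of $H_2$ in $S_f$ is the space $E$ with coordinates $y_0,y_1,y_2$. By Step 1, $u|_E$ is a multiple of $y_0$, and it is non-zero because $\Phi(o)\in E$.

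The preimage of $E$ is the fixed locus $L\times\C^\times$ of $H_2$, where $L\subset S_{f'}$ is a plane. The torus $H_1$ has two opposite non-zero weights on $L$, as it has on $y_1,y_2$. The two weights of $\T_{f'}$ on $L$ are therefore not proportional, since both have $\Delta>0$. So $\T_{f'}$ is transitive on the complement of the two axes in $L$, and the Poisson rank is constant there. Points of $E$ with $y_0y_1y_2\ne0$ have closed non-trivial $H_1$--orbits, and so do their preimages. These preimages thus lie off the axes. We conclude that the Poisson rank is constant on $\{y_0y_1y_2\ne0\}$.

On the other hand $b=a+2$, and the presentation (\ref{present}) of the moving rows on $E$ is
$$\begin{pmatrix}t^{a+2}&0&c_1y_1t^a&c_2y_0t^{a-1}\\0&t^a&c_3y_0t^{a-1}&c_4y_2t^{a-2}\\0&0&t^{a+2}&0\\0&0&0&t^a\end{pmatrix}.$$
The constants $c_i$ are non-zero, as one sees on the three axes. The greatest common divisor of the $2\times2$ minors is $t^{2a-2}$ in general. It has higher degree when $c_1c_4y_1y_2=c_2c_3y_0^2$. So the orbit becomes smaller on this surface, which is a contradiction.

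\emph{Step 3. The remaining cases, in which $n>l$.}

Consider the following Jordan types in $\g^1$.
\begin{center}
\begin{tabular}{lll}
move & $f^\flat$ & $f^\sharp$\\ \hline
(3) & $(b,a+2,a-2)$ & $(b+2,a,a-2)$\\
(4) & $(b+2,b-2,a)$ & $(b+2,b,a-2)$\\
(5) & $(b+2,b-2,a+2,a-2)$ & $(b+2,b,a,a-2)$
\end{tabular}
\end{center}
The point of $S^1$ with $y_i=1$ and all other coordinates zero has type $f^\flat$. One passes from $f$ to $f^\flat$ by $l$ moves of type (2), and from $f^\flat$ to $f^\sharp$ by one more, whose singularity is $D_{n-l+2}$. So $Z=S^1\cap\overline\cO_{f^\sharp}$ has dimension $2l+2$. The rows of $f^\sharp$ are distinct, so $Z$ is a normal cone and is irreducible. It contains $X_0$, so $u|_Z\ne0$.

We claim that the flow of $u$ preserves $Z$. Let $T^2\subset T_f$ be the torus of the rows which do not move. By Step 1 the flow commutes with $T^2$. So it preserves each component of the $T^2$--fixed locus in each symplectic leaf. The dimension of such a component is computed in the centralizer of $T^2$. This centralizer is the product of general linear factors and of the classical algebra spanned by the moving rows and the other unpaired rows. The latter rows have good lengths, which are $\ge b+2$ or $\le a-2$. Deleting them does not change the codimension of $f$ in $f^\sharp$. So the component through a general point of $Z$ has dimension $\dim Z$, and the claim follows. Thus $\{u,\cdot\}$ is locally nilpotent on $\C[Z]$.

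Now take $\nu=\ep_1^*+\dots+\ep_l^*$. The $y_i$ have $\nu$--weight $0$, the other coordinates on $S^1$ have positive $\nu$--weight, and the odd ones have $\nu$--weight at least $n-l$. So the derivations $\{y_i,\cdot\}$, which lower the $\nu$--weight, commute and are locally nilpotent. The bracket $\{u,y_i\}$ is odd and has $\nu$--weight $n-l-1$, so it vanishes on $S^1$.

Adjoin $x_i=\sqrt{y_i}$ to $\C[Z][y_1^{-1},\dots,y_l^{-1}]$. The flow of $J_i$ rescales $x_i$, and the flow of $x_i$ translates $J_i$. Hence the resulting cover is the Poisson product
$$T^*(\C^\times)^l\times D,\qquad D=Z\cap\{y_i=1,\ J_i=0\}.$$
The surface $D$ is positively graded by the $\nu$--weight, and its vertex has type $f^\flat$. So it is the Kleinian surface $D_{n-l+2}$. Since $u$ commutes with the $x_i$, we have $u=x_1\cdots x_l\,u'$ with $0\ne u'\in\C[D]$. The function $u'$ has degree $n-l$, and $\{u',\cdot\}$ is locally nilpotent.

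If $n-l\ge2$, this contradicts the first part of Lemma \ref{klein}. If $n-l=1$, then apart from the $J_i$ only one coordinate has $\nu$--weight $1$. This contradicts the second part. \qed

\section{Realization of $V^k(\g)$ on modules for the principal $\W$--algebra}\label{affine}

In this section $\g$ is an arbitrary simple Lie algebra, and $\W^k(\g)$ is its principal $\W$--algebra. Let $\cB_f$ be the Springer fibre. For non-principal $f$ we shall use three facts from \cite[Theorem 1.3 and Section 5]{LNS}.
\begin{itemize}
\item The restriction map $\h\cong H^2(\cB_0)\to H^2(\cB_f)$ is injective.
\item It is bijective if $\g$ is simply laced, or if $\g$ is of type $B$ and $f$ is not subregular.
\item The dimension of $H^2(\cB_f)$ is at most its value at a subregular element. This value is $\ell+1$, $6$ and $4$ in types $C_\ell$, $F_4$ and $G_2$.
\end{itemize}

\begin{theorem}\label{principal}
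Let $f'$ be principal, $f$ non-principal, and $k\in\C$. A finite inverse reduction for $(f,f')$ exists if and only if $\g$ is of type $A$, or $\g$ is of type $B$ and $f$ is subregular. In particular, for $V^k(\g)$ itself it exists only in type $A$.
\end{theorem}
{\em Proof.} In type $A$, compose the reductions of Proposition \ref{positive} along a chain of adjacent orbits. The resulting map $\Phi$ is an open embedding. Condition (c) is automatic for principal $f'$, by Lemma \ref{etale}. The subregular case of type $B$ is move (3) with $a=1$.

Conversely, suppose that $\Phi$ is finite over its image $U$. For $c\in\g/\!/G$ let $X_c$ and $U_c$ be the fibres of $S_f$ and $U$. Let $\Sigma_c$ be the set of components of $X_c\setminus U_c$ of codimension one. Over a small enough dense open subset of $\g/\!/G$ we have an exact sequence of local systems
$$H^1(U_c,\Q)\to\Q^{\Sigma_c}\to H^2(X_c,\Q)\to H^2(U_c,\Q).$$
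By Lemma \ref{etale}, $S_{f'}\times M\cong(\g/\!/G)\times M$ is a finite \'etale cover of $U$ over $\g/\!/G$. So $H^*(U_c)$ embeds into the constant local system $H^*(M)$. In particular $H^1(U_c)$ has trivial monodromy, and $H^2(U_c)$ is pure of weight $4$.

On the other hand, $X_c$ is a fibre of the simultaneous resolution $\widetilde S_f\to\h$. This family is topologically trivial, and the smooth variety $\widetilde S_f$ contracts to the projective variety $\cB_f$ (cf. \cite[Section 5]{LNS}). Hence $H^2(X_c)\cong H^2(\cB_f)$ is pure of weight $2$. Its monodromy factors through $W$, and it contains the reflection representation $\h$.

The last map of the sequence therefore vanishes. Since the monodromy on $\Sigma_c$ is finite, $\Q^{\Sigma_c}$ is the direct sum of $H^2(\cB_f)$ and a trivial representation. So $W$ acts on $\Sigma_c$. Let $\Sigma$ be an orbit whose permutation representation contains $\h$. Then $W$ acts faithfully and transitively on $\Sigma$, and
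$$|\Sigma|\le1+\dim H^2(\cB_f).$$

If $\dim H^2(\cB_f)=\ell$, then $\C^\Sigma=\C\oplus\h$, and the reflections act as transpositions. So $W$ is the symmetric group of $\Sigma$, and $\g$ is of type $A$. Apart from the subregular orbit of type $B$, which includes $C_2$, only the following cases remain.
\begin{itemize}
\item In type $C_\ell$, $\ell\ge3$, we have $|\Sigma|\le\ell+2$. But the subgroup $(\Z/2)^\ell$ of $W$ has no faithful action on fewer than $2\ell$ points.
\item In type $F_4$ we have $|\Sigma|\le7$. But $|W|=1152$ does not divide $7!$.
\item In type $G_2$ the number $|\Sigma|\le5$ divides $12$, so it is at most $4$. But $W$ has an element of order $6$.
\end{itemize}
This completes the proof. \qed

\begin{corollary}\label{chains}
There is a chain of finite inverse reductions between adjacent orbits, leading from $V^k(\g)$ to $\W^k(\g)$, if and only if $\g$ is of type $A_\ell$, $B_2$ or $B_3$. In particular, for every $k\in\C$,
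\begin{align*}
V^k(so_5)&\hookrightarrow\W^k(so_5)\otimes\Pi^{\otimes3}\otimes\beta\gamma,\\
V^k(so_7)&\hookrightarrow\W^k(so_7)\otimes\Pi^{\otimes6}\otimes(\beta\gamma)^{\otimes3}.
\end{align*}
In all these types, for every irreducible $\W^k(\g)$--module $L$, the space $L\otimes\mathcal N^{\otimes r}\otimes(\beta\gamma)^{\otimes s}$ is an irreducible $\hat\g$--module of level $k$.
\end{corollary}
{\em Proof.} The last link of such a chain starts at the subregular orbit. So $\g$ is of type $A$ or $B$ by Theorem \ref{principal}. In type $B_\ell$, $\ell\ge4$, the preceding link must be $(2\ell-3,3,1)\to(2\ell-1,1,1)$. This is move (2) with $b>a$, which is excluded by Theorem \ref{classical}.

Conversely, Proposition \ref{positive} covers type $A$, as well as every link of the chains
\begin{gather*}
(1^5),\ (2,2,1),\ (3,1,1),\ (5);\\
(1^7),\ (2,2,1^3),\ (3,1^4),\ (3,2,2),\ (3,3,1),\ (5,1,1),\ (7).
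\end{gather*}
The dimensions of these orbits are $0,4,6,8$ and $0,8,10,12,14,16,18$. The last assertion follows by applying Corollary \ref{irreducible} at each link. \qed

\begin{remark}
At the critical level $\W^k(\g)$ is commutative, and its one-dimensional modules are parameterized by $\ell$ arbitrary Laurent series. For each of them Corollary \ref{chains} gives an irreducible $\hat\g$--module on one and the same Fock space. This is a higher rank counterpart of the realizations on $\Pi(0)$ in \cite{A1}.
\end{remark}

\begin{remark}
The embeddings for $so_5$ and $so_7$ are inverse reductions, and by Theorem \ref{principal} they are not finite. So finiteness cannot be dropped from that theorem. We do not know whether a non-finite inverse reduction exists for a subregular orbit of type $D$ or $E$.
\end{remark}

\end{document}
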